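\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Differentiation of Integrals on the Infinite-Dimensional Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1\leq q\leq\infty$, let $(w_k)\in\ell^q$ be any positive sequence tending to zero, and give the infinite-dimensional torus $\T^\infty$ its Haar measure and the metric
\[
d(x,y):=\big\|(w_k|x_k-y_k|)_{k\geq1}\big\|_{\ell^q}.
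\]
We prove that Lebesgue's differentiation theorem holds: for every $f\in L^p(\T^\infty)$, $p>1$,
\[
\lim_{r\to0}\frac1{|B(x,r)|}\int_{B(x,r)}f(y)\,dy=f(x)
\]
almost everywhere. The same is true for the centered translates of Rubio de Francia's boxes, whose uncentered translates are known to fail even for bounded functions. The main estimate is a dimension-free maximal inequality for monotone families of weighted $\ell^q$ balls, $q<\infty$, which need not be dilates of each other. On $\R^n$ it extends theorems of Stein and M\"uller to all such families.
\end{abstract}

\maketitle

\section{Introduction}
Integration on the infinite-dimensional torus,
\[
\T^\infty:=\T\times\T\times\cdots,\qquad\T:=\R/\Z,
\]
was developed by Jessen \cite{J1}, whose differentiation theorem for nets is now read as a case of martingale convergence. Translation-invariant bases have been much less tractable. The basis of all boxes fails \cite{J2}, and no metric inducing the topology makes Haar measure doubling \cite{K2}. Rubio de Francia \cite{RdF} introduced a decreasing sequence of boxes $V_m$, each obtained from the last by halving one side, with
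\[
V_{m^2}=[0,2^{-m})^m\times\T\times\T\times\cdots.
\]
Fern\'andez and Roncal \cite{FR} asked whether their translates differentiate integrals. Kosz \cite{K1} gave the following answer; see also \cite{K+}.

\begin{theorem}[Kosz]\label{t:kosz}
There is an $f\in L^\infty(\T^\infty)$ such that, for a set of $x$ of positive measure, the averages of $f$ over the translates of $V_m$ containing $x$ do not converge to $f(x)$ as $m\to\infty$.
\end{theorem}

This leaves the most direct form of the problem, that of balls centered at the point. Write $|x|$ for the distance from $x\in\T$ to $0$. The usual metrics on $\T^\infty$ are
\begin{equation}\label{e:metric}
d(x,y):=\big\|(w_k|x_k-y_k|)_{k\geq1}\big\|_{\ell^q},\qquad 1\leq q\leq\infty,\quad w\in\ell^q,\quad 0<w_k\to0.
\end{equation}
They include the standard metric $\sum_k2^{-k}|x_k-y_k|$ and, for $q=2$, the continuous intrinsic metrics of the diagonal Laplacians studied in \cite{Be}. We have not seen the question for balls singled out as a conjecture, but we know of no answer for any of these metrics, even when $f$ is an indicator function. For Gaussian measures on Hilbert space the corresponding question has a long history, and the answer depends on the covariance: see Preiss \cite{P}, Ti\v ser \cite{T}, Preiss--Riss--Ti\v ser \cite{PRT}, and the recent \cite{Inf}.

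We show that on the torus the answer is positive for every choice of $q$ and $w$.

\begin{theorem}\label{t:main0}
Let $B(x,r)$ denote the closed balls of any metric \eqref{e:metric}, and let $f\in L^p(\T^\infty)$, $p>1$. Then for almost every $x$,
\[
\lim_{r\to0}\frac1{|B(x,r)|}\int_{B(x,r)}|f(y)-f(x)|\,dy=0.
\]
In particular, almost every point of a measurable set is a point of density.
\end{theorem}

Behind this lies a maximal inequality for much more general families. Put
\[
A_Bf(x):=\frac1{|B|}\int_Bf(x-y)\,dy,\qquad B_\lambda:=\Big\{y:\sum_k\lambda_k|y_k|^q\leq1\Big\}.
\]
A \emph{chain} is a set of sequences, any two of which are comparable coordinatewise. A \emph{dyadic box} is a set $\prod_k[-a_k,a_k]$ with $a_k\in\{\frac12,\frac14,\dots\}$ and $a_k=\frac12$ for all but finitely many $k$.

\begin{theorem}\label{t:main}
Let $1<p\leq\infty$ and $f\in L^p(\T^\infty)$.
\begin{enumerate}
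\item[(i)] If $1\leq q<\infty$ and $\Lambda$ is a countable chain of positive summable sequences, then
\begin{equation}\label{e:balls}
\Big\|\sup_{\lambda\in\Lambda}A_{B_\lambda}|f|\Big\|_p\lesssim_{p,q}\|f\|_p.
\end{equation}
\item[(ii)] If $\mathcal V$ is a family of dyadic boxes, totally ordered by inclusion, then
\begin{equation}\label{e:boxes}
\Big\|\sup_{V\in\mathcal V}A_V|f|\Big\|_p\lesssim_p\|f\|_p.
\end{equation}
\end{enumerate}
Hence any decreasing sequence of sets of either type which shrinks to $0$ differentiates $L^p(\T^\infty)$.
\end{theorem}

Thus the failure in Theorem \ref{t:kosz} disappears once the boxes $V_m$ are centered at $x$. By approximation, Theorem \ref{t:main} reduces to a finite-dimensional statement.

\begin{theorem}\label{t:mainn}
The estimates \eqref{e:balls} and \eqref{e:boxes} hold on $\T^n$, for finite chains $\Lambda\subset(0,\infty)^n$ and finite nested families $\mathcal V$, with constants independent of $n$.
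\end{theorem}

Dimension-free estimates for the dilates of one body in $\R^n$ are due to Stein \cite{S3} for the Euclidean ball, to Bourgain \cite{B1} and Carbery \cite{Ca} for symmetric convex bodies when $p>3/2$, to M\"uller \cite{Mu} for $\ell^q$ balls with $q<\infty$, and to Bourgain \cite{B3} for the cube. Lattice versions for Euclidean balls were obtained recently in \cite{HNW,JS}. Monotone families that are not dilates go back to Zygmund \cite[Chapter XVII]{Z}, but the covering arguments used for them give constants that grow with $n$. Rescaling Theorem \ref{t:mainn} removes this growth.

\begin{cor}\label{c:euc}
Let $1\leq q<\infty$ and $1<p\leq\infty$. On $L^p(\R^n)$, \eqref{e:balls} holds for every countable chain $\Lambda\subset(0,\infty)^n$, and \eqref{e:boxes} holds for every nested family of centered axis-parallel boxes whose sides are integer powers of $2$. The constants do not depend on $n$.
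\end{cor}

For instance, the maximal function formed with non-isotropic dilations $(r^{b_1}y_1,\dots,r^{b_n}y_n)$ of an $\ell^q$ ball, $b_k>0$, has a bound depending neither on $n$ nor on the exponents.

The key idea comes from the work of Brokering Pinilla, Iosevich and Krause on ergodic averages along integer Cantor sets \cite[Lemmas 3.1 and 3.2]{BIK}, which builds on Bourgain's variant \cite{B2} of Rota's theorem \cite{Ro}. They control the partial sums of $\sum_jP_ju_j$, where $P_j=m_0\cdots m_{j-1}$ is a product of characteristic functions and $|u_j|\lesssim1-|m_j|^2$. Half of the factors of $P_j$ are used to represent the sum as the average of a reverse martingale. The other half make the energy of that martingale telescope. No Fourier decay from one step to the next is needed. This is what an arbitrary chain requires, since each step may move a single coordinate which a given frequency does not see.

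We add three things. First, our averages are not convolution products, so we insert an auxiliary product and divide it out again by interpolation. Second, we run the argument in $L^p$, and reach all $p>1$ by the bootstrap of Nagel--Stein--Wainger \cite{NSW} and Duoandikoetxea--Rubio de Francia \cite{DR}. Third, we dominate a ball by product kernels with a complex parameter, at no cost in the dimension. This last step combines two classical devices, exponential tilting and band-limited majorants. With real parameters one loses a factor $\sqrt n$, as in \cite{SpS}.

\medskip

Two questions remain. We do not know whether Theorem \ref{t:main0} holds for $p=1$. We also do not know whether \eqref{e:boxes} holds for nested centered boxes with arbitrary sides; see Remark \ref{r:rem}.

\bigskip

Section \ref{s:Prelim} fixes notation and states the classical inequalities we use. Section \ref{s:var} contains the martingale argument. Theorems \ref{t:mainn}, \ref{t:main} and \ref{t:main0} are proved, in that order, in Section \ref{s:proof}, and Corollary \ref{c:euc} in Section \ref{s:euc}.

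\section{Preliminaries}\label{s:Prelim}

\subsection{General Notation}
We identify $\T$ with $[-\frac12,\frac12)$, and write $\widehat\nu(\xi):=\int e^{-2\pi i\xi\cdot x}\,d\nu(x)$ for $\xi\in\Z^n$. A measure $\nu$ is identified with its density, when it has one, and with the operator $\nu f:=\nu*f$. For a finite sequence of operators, or of Fourier multipliers, $[T_j]_p$ is the best constant in
\[
\Big\|\Big(\sum_j|T_jf_j|^2\Big)^{1/2}\Big\|_p\leq[T_j]_p\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p.
\]

\subsection{Asymptotic Notation}
The notation $X\lesssim Y$ means $X\leq CY$, and $X\approx Y$ means that $X\lesssim Y$ and $Y\lesssim X$. From now on $1\leq q<\infty$ is fixed unless we say otherwise, and all constants, including small ones denoted $c$, may depend on it. Other dependence is shown by subscripts. No constant depends on the dimension or on the chain.

\subsection{Product-Kernel Notation}
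For $\alpha>0$ and $x\in\T$, set
\[
W_\alpha(x):=\alpha|x|^q,\qquad Z(\alpha):=\int_\T e^{-W_\alpha}\approx\min(1,\alpha^{-1/q}),\qquad\mu_\alpha:=e^{-W_\alpha}/Z(\alpha).
\]
Under $\mu_\alpha$, the variable $W_\alpha$ is distributed as $|U|^q$, where $U$ has density proportional to $e^{-|u|^q}$ on $\R$ and is conditioned on $|U|\leq\alpha^{1/q}/2$. Therefore
\begin{equation}\label{e:moments}
\int W_\alpha^s\,d\mu_\alpha\lesssim_s1\qquad(s>0),
\end{equation}
and the mean
\begin{equation}\label{e:g}
g(\alpha):=\int W_\alpha\,d\mu_\alpha
\end{equation}
is a continuous increasing function with values in $(0,1/q]$.

If $\zeta=\alpha(1+i\theta)$ with $|\theta|\leq\frac12$, then $|Z(\zeta)/Z(\alpha)-1|\leq|\theta|g(\alpha)\leq\frac12$. So $\mu_\zeta$ extends holomorphically to this sector. With $\dot\mu_\zeta:=\zeta\partial_\zeta\mu_\zeta$, we have
\begin{equation}\label{e:dom}
|\mu_\zeta|\leq2\mu_\alpha,\qquad|\dot\mu_\zeta|\lesssim(1+W_\alpha)\mu_\alpha,\qquad\alpha=\Re\zeta.
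\end{equation}
For $\lambda\in(0,\infty)^n$ and $z$ in the sector, define
\[
G_{z\lambda}:=\mu_{z\lambda_1}\otimes\cdots\otimes\mu_{z\lambda_n}.
\]
We write $u_a$ for the uniform probability density on $[-a,a]$, $0<a\leq\frac12$.

Finally, let $\eta\in L^1(\T)$ be even with mean zero, and let $a>0$. The function $F(x):=\int_{|x|}^{1/2}(y-|x|)\eta(y)\,dy$ lies in $C^1(\T)$, because $F'$ vanishes at $0$ and at $\frac12$, and $F''=\eta$. Hence the even function $\eta^\sharp:=\eta-a^{-2}F$ satisfies
\begin{equation}\label{e:sharp}
\widehat\eta(\xi)=\frac{t^2}{1+t^2}\,\widehat{\eta^\sharp}(\xi),\qquad t:=2\pi a\xi,\quad\xi\in\Z.
\end{equation}

\subsection{Martingale and Vector-Valued Inequalities}
We use the inequalities of Doob, Burkholder \cite{Bu} and Stein \cite[Chapter IV]{S2}.

\begin{proposition}\label{p:mart}
Let $\mathcal B_0\supset\cdots\supset\mathcal B_N$ be $\sigma$-algebras in a probability space, and let $1<p<\infty$. Suppose that $d_j$ is $\mathcal B_{j-1}$-measurable and $\E(d_j\mid\mathcal B_j)=0$. Then
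\begin{gather*}
\Big\|\sup_j|\E(F\mid\mathcal B_j)|\Big\|_p\lesssim_p\|F\|_p,\qquad
\Big\|\sup_J\Big|\sum_{j\leq J}d_j\Big|\Big\|_p\lesssim_p\Big\|\Big(\sum_j|d_j|^2\Big)^{1/2}\Big\|_p,\\
[\E(\,\cdot\mid\mathcal B_j)]_p\lesssim_p1.
\end{gather*}
\end{proposition}

We also use Stein's interpolation theorem for analytic families \cite{S1}, on the spaces $L^p(\ell^2)$ and $L^p(\ell^\infty)$ over a finite index set. Our families will always be uniformly bounded on $L^2$ throughout the strip, and hence admissible. The next lemma is from \cite{DR}.

\begin{lemma}\label{l:DR}
Let $\nu_j$ be even measures on $\T^n$ and let $1<r<\infty$. Suppose that
\begin{equation}\label{e:DR}
\|\nu_j\|\leq K,\qquad\Big\|\sup_j|\nu_j|*|f|\Big\|_r\leq K\|f\|_r.
\end{equation}
Then $[\nu_j]_p\leq K$ for $\frac1p=\frac12+\frac1{2r}$.
\end{lemma}

\begin{proof}
For $h\geq0$, Cauchy--Schwarz gives $\int\sum_j|\nu_jf_j|^2h\leq K\int\sum_j|f_j|^2\,(|\nu_j|*h)$. Since $(p'/2)'=r$, this shows that $[\nu_j]_{p'}\leq K$. Now dualize.
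\end{proof}

\section{Maximal Estimates for Convolution Products}\label{s:var}
Our first lemma is an $L^p$ counterpart of \cite[Lemma 3.1]{BIK}. Part (a) is Rota's theorem. For $p=2$, part (c) comes down to the telescoping of $\sum_j|\widehat\Gamma_{j-1}|^2(1-|\widehat\gamma_j|^2)$.

\begin{lemma}\label{l:first}
Let $\gamma_1,\dots,\gamma_N$ be even probability measures on $\T^n$, and put $\Gamma_j:=\gamma_1*\cdots*\gamma_j$, $\Gamma_0:=\delta_0$. Let $\sigma_j$ be real measures of total mass zero with $|\sigma_j|\leq L\gamma_j$, and define
\[
\nabla_j:=\Gamma_{j-1}*\Gamma_j*\sigma_j.
\]
Then, for $1<p<\infty$,
\begin{enumerate}
\item[(a)] $\big\|\sup_j|\Gamma_j\Gamma_jf|\big\|_p\lesssim_p\|f\|_p$;
\item[(b)] $\big\|\sup_J|\sum_{j\leq J}\nabla_jh_j|\big\|_p\lesssim_pL\big\|(\sum_j|h_j|^2)^{1/2}\big\|_p$;
\item[(c)] $\big\|(\sum_j|\nabla_j^*f|^2)^{1/2}\big\|_p\lesssim_pL\|f\|_p$.
\end{enumerate}
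\end{lemma}

\begin{proof}
Let $X_0,Y_1,\dots,Y_N$ be independent, with $X_0$ uniform on $\T^n$ and $Y_j$ of law $\gamma_j$. Put
\[
X_j:=X_0-Y_1-\cdots-Y_j,\qquad\mathcal B_j:=\sigma(X_j,Y_{j+1},\dots,Y_N).
\]
These $\sigma$-algebras decrease. By translation invariance, $X_j$ is uniform and independent of $(Y_1,\dots,Y_N)$. As $\Gamma_j$ is even,
\[
\E(h(X_0)\mid\mathcal B_j)=\Gamma_jh(X_j),\qquad\E(h(X_j)\mid X_0)=\Gamma_jh(X_0).
\]
So (a) follows from Doob's inequality and Jensen's inequality.

Write $\sigma_j=c_j\gamma_j$, where $|c_j|\leq L$ and $\E c_j(Y_j)=0$, and set
\[
d_j:=c_j(Y_j)\,\E(h_j(X_0)\mid\mathcal B_j)=c_j(Y_j)\,\Gamma_jh_j(X_j).
\]
The variable $Y_j$ is $\mathcal B_{j-1}$-measurable and independent of $\mathcal B_j$. Thus $d_j$ is $\mathcal B_{j-1}$-measurable and $\E(d_j\mid\mathcal B_j)=0$. Integrating in $Y_1,\dots,Y_j$ gives $\E(d_j\mid X_0)=\nabla_jh_j(X_0)$. By Jensen's inequality and Proposition \ref{p:mart},
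\[
\Big\|\sup_J\Big|\sum_{j\leq J}\nabla_jh_j\Big|\Big\|_p
\lesssim_p\Big\|\Big(\sum_j|d_j|^2\Big)^{1/2}\Big\|_p
\lesssim_pL\Big\|\Big(\sum_j|h_j|^2\Big)^{1/2}\Big\|_p,
\]
which is (b). Part (c) is dual to (b), taken with $J=N$ and exponent $p'$.
\end{proof}

We now build the auxiliary product. A \emph{schedule} is a finite sequence of pairs $(k_j,a_j)$, each consisting of a coordinate $1\leq k_j\leq n$ and a scale $a_j>0$. To it we attach the functions on $\Z^n$
\begin{equation}\label{e:Q}
Q_j(\xi):=\frac{(2\pi a_j\xi_{k_j})^2}{1+(2\pi a_j\xi_{k_j})^2},\qquad\psi_j:=\sum_{i\leq j}Q_i,\qquad\psi_0:=0.
\end{equation}
The following lemma takes the place of \cite[Lemma 3.2]{BIK}.

\begin{lemma}\label{l:second}
Fix a schedule. Suppose that $b_j:\Z^n\to\mathbb C$ satisfy
\begin{equation}\label{e:decay}
|b_j|\leq Ke^{-\kappa\psi_j}
\end{equation}
for some $0<\kappa\leq1$, and let $\mathcal R_J$ be the operator with multiplier $\sum_{j\leq J}Q_jb_j$.
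\begin{enumerate}
\item[(i)] We have $\big\|\sup_J|\mathcal R_Jf|\big\|_2\lesssim_\kappa K\|f\|_2$.
\item[(ii)] If also $b_j=\widehat\nu_j$, where the $\nu_j$ are even measures satisfying \eqref{e:DR} for some $1<r<\infty$, then
\[
\Big\|\sup_J|\mathcal R_Jf|\Big\|_p\lesssim_{p,r,\kappa}K\|f\|_p,\qquad\frac12\leq\frac1p<\frac12+\frac1{2r}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi_j$ be the law on $\T^n$ of the vector whose $k_j$th coordinate is an exponential variable of mean $a_j$ and whose other coordinates vanish. Let $\check\pi_j$ be its reflection. Then $\widehat\pi_j(\xi)=(1+2\pi ia_j\xi_{k_j})^{-1}$, so that
\[
1-\Re\widehat\pi_j=|1-\widehat\pi_j|^2=Q_j.
\]
For $\epsilon>0$, the even probability measures
\[
\gamma_j:=e^{-\epsilon}\sum_{l\geq0}\frac{\epsilon^l}{l!}\Big(\frac{\pi_j+\check\pi_j}2\Big)^{*l}
\]
satisfy $\widehat\gamma_j=e^{-\epsilon Q_j}$, and so $\widehat\Gamma_j=e^{-\epsilon\psi_j}$. By Lemma \ref{l:first}(a), for every $s\geq0$ the multipliers $e^{-s\psi_j}$ are given by even probability measures whose maximal operator, taken over $j$, is bounded on $L^p$, $p>1$, uniformly in $s$.

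Now let $\epsilon\leq1$ and $\sigma_j:=\delta_0-\pi_j$. The terms $l=0,1$ above show that $|\sigma_j|\leq6\epsilon^{-1}\gamma_j$. The operator $\nabla_j\nabla_j^*$ has multiplier $Q_je^{-2\epsilon(\psi_{j-1}+\psi_j)}$. Therefore
\[
\mathcal R_J=\sum_{j\leq J}\nabla_jT_j\nabla_j^*,\qquad\text{where $T_j$ has multiplier }b_je^{2\epsilon(\psi_{j-1}+\psi_j)}.
\]
Parts (b) and (c) of Lemma \ref{l:first} give
\begin{equation}\label{e:sandwich}
\Big\|\sup_J|\mathcal R_Jf|\Big\|_p\lesssim_p\epsilon^{-2}\big[b_je^{2\epsilon(\psi_{j-1}+\psi_j)}\big]_p\|f\|_p.
\end{equation}
Taking $\epsilon=\kappa/4$ and using Plancherel's theorem proves (i).

For (ii), consider the analytic family
\[
b_j^\omega:=b_j\exp\Big(\frac\kappa2\,\omega^2(\psi_{j-1}+\psi_j)\Big),\qquad0\leq\Re\omega\leq1.
\]
Since $\Re\omega^2\leq1$, \eqref{e:decay} gives $[b_j^\omega]_2\leq K$ throughout the strip. On the line $\Re\omega=0$ we have $\omega^2\leq0$, so $b_j^\omega=\widehat\nu_j\,e^{-s\psi_{j-1}}e^{-s\psi_j}$ for some $s\geq0$. Composing three maximal operators, we see that the corresponding even measures satisfy \eqref{e:DR} with a constant $\lesssim_rK$, uniformly in $s$. By Lemma \ref{l:DR},
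\[
[b_j^\omega]_{p_0}\lesssim_rK\quad\text{when }\Re\omega=0,\qquad\frac1{p_0}:=\frac12+\frac1{2r}.
\]
Choose $0<\vartheta\leq1$ with $\frac1p=\frac{1-\vartheta}{p_0}+\frac\vartheta2$. Interpolation yields $[b_j^\vartheta]_p\lesssim_rK$, and (ii) follows from \eqref{e:sandwich} with $\epsilon=\kappa\vartheta^2/4$.
\end{proof}

\section{Proofs of the Main Theorems}\label{s:proof}
We first treat the kernels $G_{z\lambda}$, starting with one variable.

\begin{lemma}\label{l:one}
There are $0<\theta_0\leq\frac14$ and $0<c_0\leq\frac12$ with the following property. Let $|\arg\zeta|\leq\theta_0$, and put $\alpha:=\Re\zeta$, $a:=|\zeta|^{-1/q}$ and $t:=2\pi a\xi$. Form $\dot\mu_\zeta^\sharp$ at scale $a$, as in \eqref{e:sharp}. Then
\begin{equation}\label{e:one}
|\widehat{\mu_\zeta}(\xi)|\leq(1+t^2)^{-c_0},\qquad
\big|\widehat{\dot\mu_\zeta^\sharp}(\xi)\big|\lesssim(1+t^2)^{-c_0},\qquad
|\dot\mu_\zeta^\sharp|\lesssim(1+W_\alpha)\mu_\alpha.
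\end{equation}
\end{lemma}

\begin{proof}
Suppose first only that $|\Im\zeta|\leq\alpha/2$. Since $\mu_\zeta$ is even, \eqref{e:moments} and \eqref{e:dom} give $|1-\widehat{\mu_\zeta}(\xi)|\lesssim t^2$. The density $\mu_\zeta$ is absolutely continuous on $\T$, and
\[
\int_\T|\partial_x\mu_\zeta|\lesssim\frac{1-e^{-\alpha2^{-q}}}{Z(\alpha)}\lesssim\frac{\min(1,a^{-q})}{\min(1,a)}\leq\frac1a,
\]
so $|\widehat{\mu_\zeta}(\xi)|\lesssim|t|^{-1}$. Cauchy's estimate on the disc of radius $|\zeta|/5$ about $\zeta$ now shows that
\begin{equation}\label{e:dot}
|\widehat{\dot\mu_\zeta}(\xi)|\lesssim\min(t^2,|t|^{-1}),\qquad|\arg\zeta|\leq\tfrac14.
\end{equation}

For real $\zeta$ we have $\mu_\zeta\geq c\,u_b$ with $b:=\min(a,\frac12)$. Here $\widehat{u_b}(\xi)=\sin t/t$ if $a\leq\frac12$, and otherwise $\widehat{u_b}$ vanishes off the origin. Consequently
\[
|\widehat{\mu_\zeta}(\xi)|\leq1-c\min(1,t^2).
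\]
By \eqref{e:dot}, this persists for $|\arg\zeta|\leq\theta_0$, with $c$ halved, if $\theta_0$ is small enough. Combined with the bound $O(|t|^{-1})$, it gives the first estimate in \eqref{e:one}.

For the third, let $|x|\leq y\leq\frac12$ and $D:=W_\alpha(y)-W_\alpha(x)\geq\alpha(y-|x|)^q$. By \eqref{e:dom},
\[
|\dot\mu_\zeta(y)|\lesssim(1+W_\alpha(x))\mu_\alpha(x)(1+D)e^{-D}\lesssim(1+W_\alpha(x))\mu_\alpha(x)e^{-\alpha(y-|x|)^q/2}.
\]
Integrating against $a^{-2}(y-|x|)\,dy$ proves the claim. The second estimate follows from the third when $\xi=0$, and from \eqref{e:sharp} and \eqref{e:dot} when $\xi\neq0$.
\end{proof}

\begin{proposition}\label{p:kernels}
For each $1<p\leq2$ there is a $\theta_p>0$ such that, for every finite chain $\Lambda\subset(0,\infty)^n$ and every $z\neq0$ with $|\arg z|\leq\theta_p$,
\begin{equation}\label{e:kernels}
\Big\|\sup_{\lambda\in\Lambda}|G_{z\lambda}f|\Big\|_p\lesssim_p\|f\|_p.
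\end{equation}
\end{proposition}

\begin{proof}
A positive multiple of a chain is a chain, so we may assume that $|z|=1$. Let $|\arg z|\leq\theta_0$.

\smallskip
\emph{Step 1: reduction to a schedule.} Let $\lambda^*$ be the largest element of $\Lambda$. Join the elements of $\Lambda$, starting at $\lambda^*$, by a polygonal path which decreases one coordinate at a time. Along it the scales $\lambda_k^{-1/q}$ increase. For $0\leq v<1$, let $\lambda^{(1)},\dots,\lambda^{(N)}$ be the successive points of the path at which the scale of the moving coordinate lies in $2^{\Z+v}$. We discard the finitely many $v$ for which such a point is a vertex. Let $k_j$ be the moving coordinate at $\lambda^{(j)}$, and let $a_j$ be its scale. This defines a schedule, which depends on $v$.

Differentiate along the path with respect to the base-$2$ logarithm of the moving scale, and split that variable into its integer and fractional parts. For $\lambda\in\Lambda$, this gives
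\begin{equation}\label{e:FTC}
G_{z\lambda}=G_{z\lambda^*}-q\log2\int_0^1\sum_{j\leq J(\lambda,v)}\dot\mu_{z\lambda^{(j)}_{k_j}}\otimes\bigotimes_{l\neq k_j}\mu_{z\lambda^{(j)}_l}\ dv,
\end{equation}
where $J(\lambda,v)$ counts the points $\lambda^{(j)}$ which precede $\lambda$. By \eqref{e:sharp}, the $j$th summand has multiplier $Q_j\widehat\nu_j$, with
\[
\nu_j:=\dot\mu^\sharp_{z\lambda^{(j)}_{k_j}}\otimes\bigotimes_{l\neq k_j}\mu_{z\lambda^{(j)}_l}.
\]

Fix $j$, and put $t_l:=2\pi(\lambda_l^{(j)})^{-1/q}\xi_l$. The scales $a_i$ with $i\leq j$ and $k_i=l$ are distinct elements of $2^{\Z+v}$, none larger than $(\lambda_l^{(j)})^{-1/q}$. Since $\frac y{1+y}\leq\frac43\big(\log(1+y)-\log(1+y/4)\big)$ for $y\geq0$, we obtain
\begin{equation}\label{e:psi}
\psi_j\leq\sum_{l=1}^n\sum_{i\geq0}\frac{4^{-i}t_l^2}{1+4^{-i}t_l^2}\leq\frac43\sum_{l=1}^n\log(1+t_l^2).
\end{equation}
The first estimate in \eqref{e:one} carries no implicit constant, and the second is used in just one coordinate. Hence
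\[
|\widehat\nu_j|\lesssim\prod_{l=1}^n(1+t_l^2)^{-c_0}\leq e^{-\frac34c_0\psi_j}.
\]
We apply Lemma \ref{l:second}(i) for each $v$, and use Minkowski's inequality in \eqref{e:FTC}. As $|\widehat{G_{z\lambda^*}}|\leq1$, this proves \eqref{e:kernels} for $p=2$ and $|\arg z|\leq\theta_0$.

\smallskip
\emph{Step 2: the case $z=1$.} Now the $G_\lambda$ are probability measures. Let $p_*$ be the infimum of those $p>1$ for which \eqref{e:kernels} holds with $z=1$, uniformly over all dimensions and finite chains. Step 1 shows that $p_*\leq2$. By interpolation with $L^\infty$, the estimate holds for every $p>p_*$.

Let $p_*<r<\infty$, and choose $s>1$ with $r/s>p_*$. The third estimate in \eqref{e:one}, H\"older's inequality and \eqref{e:moments} give $\|\nu_j\|\lesssim1$ and
\[
|\nu_j|*|f|\lesssim_s\big(G_{\lambda^{(j)}}|f|^s\big)^{1/s}.
\]
The points $\lambda^{(j)}$ themselves form a chain, so the $\nu_j$ satisfy \eqref{e:DR} with $K\lesssim_r1$. Lemma \ref{l:second}(ii) and \eqref{e:FTC} then prove \eqref{e:kernels} for $\frac12\leq\frac1p<\frac12+\frac1{2r}$. Letting $r$ decrease to $p_*$, we find that
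\[
\frac1{p_*}\geq\frac12+\frac1{2p_*},
\]
which forces $p_*=1$.

\smallskip
\emph{Step 3: complex $z$.} Let $1<p<2$ and $p_0:=(1+p)/2$. Define $\vartheta$ by $\frac1p=\frac{1-\vartheta}{p_0}+\frac\vartheta2$, and put $\theta_p:=\vartheta\theta_0$. For $|\phi|\leq\theta_p$, consider
\[
f\mapsto\big(G_{\exp(i\phi\omega/\vartheta)\lambda}f\big)_{\lambda\in\Lambda},\qquad0\leq\Re\omega\leq1.
\]
By Step 1, this family is uniformly bounded from $L^2$ to $L^2(\ell^\infty)$ in the strip. When $\Re\omega=0$, the number $\exp(i\phi\omega/\vartheta)$ is positive, so Step 2 gives a uniform bound from $L^{p_0}$ to $L^{p_0}(\ell^\infty)$. Interpolating at $\omega=\vartheta$ proves \eqref{e:kernels} for $z=e^{i\phi}$.
\end{proof}

Dyadic boxes are handled by a simpler form of the same argument.

\begin{proof}[Proof of Theorem \ref{t:mainn} for boxes]
Enlarge the family to a sequence $R_0\subset\cdots\subset R_N$ in which $R_j$ is obtained from $R_{j-1}$ by doubling the side in one direction $k_j$. Let $a_j$ be the half-length of the new side. This is a schedule. The kernel of $A_{R_j}-A_{R_{j-1}}$ is the product of $\eta:=u_{a_j}-u_{a_j/2}$, in direction $k_j$, with the uniform densities on the other sides of $R_j$.

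With $t=2\pi a\xi$, we have $|\widehat{u_a}(\xi)|=|\sin t/t|\leq(1+t^2)^{-c}$. At the scale $a=a_j$, we have $|\widehat\eta(\xi)|\lesssim\min(t^2,|t|^{-1})$, and the definition of $\eta^\sharp$ shows that $|\eta^\sharp|\lesssim u_{a_j}$. Let $\nu_j$ be the kernel obtained on replacing $\eta$ by $\eta^\sharp$. Then $A_{R_j}-A_{R_{j-1}}$ has multiplier $Q_j\widehat\nu_j$. The bound \eqref{e:psi} holds as before, with $t_l/(2\pi\xi_l)$ now the half-length of the $l$th side of $R_j$. Thus, for an absolute $\kappa>0$,
\[
|\widehat\nu_j|\lesssim e^{-\kappa\psi_j},\qquad|\nu_j|*|f|\lesssim A_{R_j}|f|.
\]
Lemma \ref{l:second}(i) gives \eqref{e:boxes} for $p=2$. By Lemma \ref{l:second}(ii), \eqref{e:boxes} for an exponent $r<\infty$ implies it for $\frac12\leq\frac1p<\frac12+\frac1{2r}$. Iterating, and interpolating with $L^\infty$, we reach every $p>1$.
\end{proof}

To pass from kernels to balls, we must choose the parameter of the kernel. For $\lambda\in(0,\infty)^n$, let $\tau(\lambda)$ be the least positive solution of
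\begin{equation}\label{e:tau}
\tau=1+\sum_{k=1}^ng(\tau\lambda_k),
\end{equation}
with $g$ as in \eqref{e:g}. It exists because the right side is continuous and takes values in $[1,n+1]$. Suppose that $\lambda\leq\lambda'$. As $g$ increases, the right side of \eqref{e:tau} is at most $\tau$ when $\tau=\tau(\lambda')$. Hence $\tau(\lambda)\leq\tau(\lambda')$, by the intermediate value theorem. In particular,
\begin{equation}\label{e:chain}
\{\tau(\lambda)\lambda:\lambda\in\Lambda\}\text{ is a chain whenever $\Lambda$ is.}
\end{equation}

\begin{lemma}\label{l:ball}
There is a $0<\delta_0\leq\frac12$ such that, for all $0<\delta\leq\delta_0$, $\lambda\in(0,\infty)^n$, $0\leq f\in L^1(\T^n)$ and $x\in\T^n$,
\[
A_{B_\lambda}f(x)\lesssim\delta^{-1}\sup_{|\theta|\leq\delta}\big|G_{(1+i\theta)\tau(\lambda)\lambda}f(x)\big|.
\]
\end{lemma}

\begin{proof}
Write
\[
\tau:=\tau(\lambda),\qquad S(y):=\tau\sum_k\lambda_k|y_k|^q,\qquad\mathcal Z:=\int_{\T^n}e^{-S},
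\]
so that $B_\lambda=\{S\leq\tau\}$. Let $Y$ have law $G_{\tau\lambda}$, and let $\sigma^2$ be the variance of $S(Y)$.

We first bound the volume from below. The function $S$ is convex on $[-\frac12,\frac12]^n$, so $\Phi(v):=|\{S\leq v\}|$ is log-concave by the Brunn--Minkowski inequality. Let $E$ be an independent exponential variable of mean $1$. Then $S(Y)+E$ has the log-concave density $\varphi(v)=e^{-v}\Phi(v)/\mathcal Z$. Its variance is $1+\sigma^2$, and by \eqref{e:tau} its mean is $\tau$. Jensen's inequality, and the fact that Gaussians maximize entropy for a given variance, give
\[
\log\varphi(\tau)\geq\int\varphi\log\varphi\geq-\tfrac12\log\big(2\pi e(1+\sigma^2)\big).
\]
Therefore
\begin{equation}\label{e:volume}
|B_\lambda|\gtrsim e^\tau\mathcal Z(1+\sigma^2)^{-1/2}.
\end{equation}

Next we estimate $\chi(\theta):=\E e^{-i\theta S(Y)}$. The variable $S(Y)$ is a sum of independent terms $W$, each distributed as $W_\alpha$ under $\mu_\alpha$ for some $\alpha>0$. If $W'$ is an independent copy of $W$, then
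\[
\E(W-W')^4\lesssim\operatorname{Var}W.
\]
Indeed, for $\alpha\leq2^q$ we have $0\leq W\leq1$. For $\alpha>2^q$ we have $\operatorname{Var}W\gtrsim1$, and we use \eqref{e:moments}. It follows that
\[
|\E e^{-i\theta W}|^2=\E\cos(\theta(W-W'))\leq1-\tfrac12\theta^2\operatorname{Var}W
\]
for $|\theta|\leq\delta_0$, if $\delta_0$ is small. Multiplying these bounds,
\begin{equation}\label{e:chi}
|\chi(\theta)|\leq e^{-\theta^2\sigma^2/4},\qquad|\theta|\leq\delta_0.
\end{equation}

Finally, the Fej\'er kernel $H(v):=\int_{-\delta}^\delta(1-|\theta|/\delta)e^{-i\theta v}\,d\theta$ is nonnegative, and is at least $\delta/2$ for $|v|\leq1$. Consequently
\[
e^v\mathbf1_{\{v\leq0\}}\leq\frac2\delta\sum_{j\geq0}e^{-j}H(v+j)=\int_{-\delta}^\delta\rho(\theta)e^{-i\theta v}\,d\theta
\]
for a function $\rho$ with $|\rho|\leq4/\delta$. Take $v=S(y)-\tau$, multiply by $e^{\tau-S(y)}f(x-y)$, and integrate in $y$. Since $e^{-(1+i\theta)S}=\mathcal Z\chi(\theta)G_{(1+i\theta)\tau\lambda}$, we obtain
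\[
\int_{B_\lambda}f(x-y)\,dy\leq\frac4\delta e^\tau\mathcal Z\int_{-\delta}^\delta|\chi(\theta)|\,\big|G_{(1+i\theta)\tau\lambda}f(x)\big|\,d\theta.
\]
By \eqref{e:chi}, $\int_{-\delta}^\delta|\chi|\lesssim(1+\sigma^2)^{-1/2}$. Dividing by \eqref{e:volume} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mainn} for balls]
By interpolation with $L^\infty$, we may assume that $1<p\leq2$. Let $f\geq0$. Choose $\delta\leq\delta_0$, depending only on $p$ and $q$, so that the disc $\mathbb D:=\{|z-1|\leq2\delta\}$ lies inside the sector $|\arg z|<\theta_p$. For each $x$, the function $z\mapsto G_{z\tau(\lambda)\lambda}f(x)$ is holomorphic there. Lemma \ref{l:ball} and the mean value property give
\[
\sup_{\lambda\in\Lambda}A_{B_\lambda}f(x)\lesssim\delta^{-3}\int_{\mathbb D}\sup_{\lambda\in\Lambda}\big|G_{z\tau(\lambda)\lambda}f(x)\big|\,dm(z),
\]
where $m$ is area measure. Take $L^p$ norms, and apply Minkowski's inequality, \eqref{e:chain} and Proposition \ref{p:kernels}.
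\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The case $p=\infty$ is trivial. Let $p<\infty$. By monotone convergence we may assume that the family is finite. Each average is a contraction on $L^p$, so we may also assume that $f$ is bounded and depends on finitely many coordinates. Then \eqref{e:boxes} is an instance of Theorem \ref{t:mainn}.

For \eqref{e:balls}, the sets $B_\lambda^{(n)}:=\{\sum_{k\leq n}\lambda_k|y_k|^q\leq1\}$ decrease to $B_\lambda$. The latter is a neighborhood of $0$, because $\lambda$ is summable, and so it has positive measure. Hence $A_{B_\lambda^{(n)}}|f|\to A_{B_\lambda}|f|$ uniformly. We apply Theorem \ref{t:mainn} and let $n\to\infty$.

For the last assertion, let $B$ run through the shrinking sequence, and let $M$ be the associated maximal operator. If $h$ is continuous, then
\begin{equation}\label{e:osc}
\limsup\frac1{|B|}\int_B|f(x-y)-f(x)|\,dy\leq M(f-h)(x)+|f-h|(x).
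\end{equation}
The right side can be made arbitrarily small in $L^p$, so the left side vanishes almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main0}]
We may assume that $p<\infty$. By the argument of \eqref{e:osc}, it is enough to bound $\sup_{r>0}A_{B(0,r)}|f|$ on $L^p$. These averages are right-continuous in $r$, so rational radii suffice. If $q<\infty$, then $B(0,r)=B_\lambda$ with $\lambda_k=(w_k/r)^q$, and Theorem \ref{t:main}(i) applies.

If $q=\infty$, the ball is a product set, and we can use Bourgain's theorem \cite{B3}: the maximal operator over centered cubes is bounded on $L^p(\R^n)$, $p>1$, uniformly in $n$. Fix finitely many radii. Choose $n$ such that $w_k\leq2r$ for all $k>n$ and all of these radii. Let $C_r$ average the first $n$ variables of a periodic function over the Euclidean box $r\prod_{k\leq n}[-w_k^{-1},w_k^{-1}]$. Bourgain's theorem is invariant under linear changes of variable. It passes to periodic functions on truncating to a large cube and letting the cube grow. Thus $\|\sup_rC_r|f|\|_p\lesssim_p\|f\|_p$.

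Let $\E_r$ integrate out the coordinates with $w_k\leq2r$. These are conditional expectations onto a monotone family of $\sigma$-algebras, and $A_{B(0,r)}=\E_rC_r$. Hence
\[
\sup_rA_{B(0,r)}|f|\leq\sup_r\E_r\Big(\sup_{r'}C_{r'}|f|\Big).
\]
Doob's inequality and monotone convergence complete the proof.
\end{proof}

\section{Euclidean Analogues}\label{s:euc}
The constants in Theorem \ref{t:mainn} do not depend on the size of the sets, so the theorem contains its Euclidean version.

\begin{proof}[Proof of Corollary \ref{c:euc}]
By monotone convergence, we may assume that the family is finite and that $f\geq0$ has compact support. A simultaneous dilation of $f$ and of all the sets by a power of $2$ preserves both the hypotheses and the inequality. So we may suppose that the sets, and the support of $f$, lie in $[-\frac18,\frac18]^n$. The maximal function is then supported in $[-\frac14,\frac14]^n$, and agrees there with the maximal function on $\T^n$ of the periodization of $f$. Theorem \ref{t:mainn} gives the result.
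\end{proof}

\begin{remark}\label{r:rem}
The boxes were taken dyadic because of the second estimate in \eqref{e:one}. If a side grows continuously, the relevant increment is
\[
a\partial_au_a=\tfrac12(\delta_a+\delta_{-a})-u_a.
\]
Its Fourier transform does not decay, so \eqref{e:decay} fails. A version of \eqref{e:boxes} for arbitrary sides and all $p>1$ would contain Bourgain's theorem for the cube, which our method does not recover.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Be} A. Bendikov, \emph{Potential Theory on Infinite-Dimensional Abelian Groups}, de Gruyter, 1995.

\bibitem{B1} J. Bourgain, On the $L^p$-bounds for maximal functions associated to convex bodies in $\R^n$, \emph{Israel J. Math.} 54 (1986), 257--265.

\bibitem{B2} J. Bourgain, Problems of almost everywhere convergence related to harmonic analysis and number theory, \emph{Israel J. Math.} 71 (1990), 97--127.

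\bibitem{B3} J. Bourgain, On the Hardy--Littlewood maximal function for the cube, \emph{Israel J. Math.} 203 (2014), 275--293.

\bibitem{BIK} F. Brokering Pinilla, A. Iosevich and B. Krause, Pointwise convergence of ergodic averages along integer Cantor sets, arXiv:2607.16064.

\bibitem{Bu} D. L. Burkholder, Distribution function inequalities for martingales, \emph{Ann. Probab.} 1 (1973), 19--42.

\bibitem{Ca} A. Carbery, An almost-orthogonality principle with applications to maximal functions associated to convex bodies, \emph{Bull. Amer. Math. Soc.} 14 (1986), 269--273.

\bibitem{DR} J. Duoandikoetxea and J. L. Rubio de Francia, Maximal and singular integral operators via Fourier transform estimates, \emph{Invent. Math.} 84 (1986), 541--561.

\bibitem{FR} E. Fern\'andez and L. Roncal, A decomposition of Calder\'on--Zygmund type and some observations on differentiation of integrals on the infinite-dimensional torus, \emph{Czechoslovak Math. J.} 70 (2020).

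\bibitem{HNW} M. Hormozi, J. Niksi\'nski and B. Wr\'obel, Dimension-free estimates for full discrete maximal functions associated with Euclidean balls and spheres, arXiv:2609.10763.

\bibitem{J1} B. Jessen, The theory of integration in a space of an infinite number of dimensions, \emph{Acta Math.} 63 (1934), 249--323.

\bibitem{J2} B. Jessen, A remark on strong differentiation in a space of an infinite number of dimensions, \emph{Mat. Tidsskr. B} (1950).

\bibitem{JS} K. Jin and Q. Su, Full-radius dimension-free maximal inequalities for discrete Euclidean balls, arXiv:2609.08433.

\bibitem{K1} D. Kosz, On differentiation of integrals in the infinite-dimensional torus, \emph{Studia Math.} 258 (2021).

\bibitem{K2} D. Kosz, On the doubling condition in the infinite-dimensional setting, \emph{Bull. Aust. Math. Soc.} (2023).

\bibitem{K+} D. Kosz, J. C. Mart\'inez-Perales, V. Paternostro, E. Rela and L. Roncal, Maximal operators on the infinite-dimensional torus, \emph{Math. Ann.} 385 (2023).

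\bibitem{Inf} \emph{The Lebesgue differentiation theorem in infinite dimensions}, preprint, arXiv:2612.15441.

\bibitem{Mu} D. M\"uller, A geometric bound for maximal functions associated to convex bodies, \emph{Pacific J. Math.} 142 (1990), 297--312.

\bibitem{NSW} A. Nagel, E. M. Stein and S. Wainger, Differentiation in lacunary directions, \emph{Proc. Nat. Acad. Sci. U.S.A.} 75 (1978), 1060--1062.

\bibitem{P} D. Preiss, Gaussian measures and the density theorem, \emph{Comment. Math. Univ. Carolin.} 22 (1981), 181--193.

\bibitem{PRT} D. Preiss, E. Riss and J. Ti\v ser, A set of positive Gaussian measure with uniformly zero density everywhere, \emph{J. Eur. Math. Soc.} 23 (2021), 2439--2466.

\bibitem{Ro} G.-C. Rota, An ``Alternierende Verfahren'' for general positive operators, \emph{Bull. Amer. Math. Soc.} 68 (1962), 95--102.

\bibitem{RdF} J. L. Rubio de Francia, Nets of subgroups in locally compact groups, \emph{Comment. Math. Prace Mat.} 20 (1978).

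\bibitem{SpS} D. Spector and C. B. Stockdale, The weak-type $(1,1)$ bound for the Hardy--Littlewood maximal function is $O(\sqrt n\log n)$, arXiv:2609.05377.

\bibitem{S1} E. M. Stein, Interpolation of linear operators, \emph{Trans. Amer. Math. Soc.} 83 (1956), 482--492.

\bibitem{S2} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton University Press, 1970.

\bibitem{S3} E. M. Stein, The development of square functions in the work of A. Zygmund, \emph{Bull. Amer. Math. Soc.} 7 (1982), 359--376.

\bibitem{T} J. Ti\v ser, Differentiation theorem for Gaussian measures on Hilbert space, \emph{Trans. Amer. Math. Soc.} 308 (1988), 655--666.

\bibitem{Z} A. Zygmund, \emph{Trigonometric Series}, Vol. II, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
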